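\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\textup{i}}
\newcommand{\id}{\textup{id}}
\newcommand{\im}{\textup{Im\,}}
\newcommand{\dist}{\textup{dist}}

\numberwithin{equation}{section}

\begin{document}

\title{On periodic Herman rings without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang found explicit families of cubic rational maps and of transcendental meromorphic functions with cycles of Herman rings of any period and any Brjuno rotation number. We give a short proof of these results which uses no quasiconformal mappings. The maps are obtained from $z^2+c$ and $\mu z^2e^z$ by placing a pole next to an indifferent periodic point, and the rings come from one elementary iteration on Fourier series.

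In the transcendental case, an application of the contraction principle replaces the construction of a Mandelbrot-like set.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ denotes a rational map of degree $\geq 2$ or a transcendental meromorphic function on $\C$. A \textit{Herman ring} of period $p$ is a Fatou component of exact period $p$ on which $f^{\circ p}$ is conformally conjugate to a rotation of an annulus by an angle $2\pi\theta$, with $\theta$ irrational. The number $\theta$ is its \textit{rotation number}. An irrational $\theta$ is a \textit{Brjuno number} if the denominators $q_j$ of its continued fraction convergents satisfy $\sum_j (\log q_{j+1})/q_j<\infty$.

The first Herman rings were found by Herman \cite{Her79}, who used the linearization of analytic circle diffeomorphisms. Rings of higher period were constructed by quasiconformal surgery, by Shishikura \cite{Shi87} for rational maps and by Fagella and Peter \cite{FP12} for transcendental ones. See \cite{CGN25} for a recent survey. Shishikura asked for the formula of a rational map with a ring of period two. Yang answered this for all periods in \cite[Theorem B]{Yan22}, and our main purpose is to give a simpler proof of his theorem. It is stated there for real $a>a_0$; we allow $a$ to be complex.

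\begin{thmx}[Yang]\label{thm:rat}
For every Brjuno number $\theta$ and every integer $p\geq 2$ there is $a_0\geq 3$ with the following property. If $a\in\C$ and $|a|>a_0$, then for some $b,u\in\C\setminus\{0\}$ the map
\[
f_{a,b}(z)=uz^2\,\frac{z-a}{1-az}+b
\]
has a $p$-cycle of Herman rings with rotation number $\theta$, and $0$ is a super-attracting periodic point of period $p$. For $p=2$ one has $u=(ab-1)/(b(b-a))$.
\end{thmx}

The proof in \cite{Yan22} linearizes two quadratic polynomials by the Siegel--Brjuno theorem and glues their Siegel disks by surgery. It then deforms the resulting rings in a holomorphic family \cite[\S 6.1]{BF14}, and reaches large values of $a$ by Teichm\"uller's modulus theorem. None of these steps is needed here. We work with the formula from the start: for large $a$, it is a quadratic polynomial with a pole and a zero inserted near one point. If this point is close to an indifferent periodic point, the return map is almost a rotation on a small annulus around it. An adjustment of one parameter then makes it conjugate to a rotation.

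The same argument gives the transcendental counterpart \cite[Theorem C]{Yan22}.

\begin{thmx}[Yang]\label{thm:mero}
For every Brjuno number $\theta$ and every integer $p\geq 1$ there are $a,b,u\in\C\setminus\{0\}$ such that
\[
g_{a,b}(z)=u\,\frac{z-b}{z-a}\,z^2e^z
\]
has a $p$-cycle of Herman rings with rotation number $\theta$, and a super-attracting $p$-cycle which does not contain $0$.
\end{thmx}

For this one needs indifferent cycles of all periods in the family $\mu z^2e^z$. In \cite{Yan22} they come from a Mandelbrot-like set, by way of the Douady--Hubbard theory of quadratic-like families. In \S\ref{sec:entire} we find them directly, as fixed points of a contraction.

\medskip
The small divisors are dealt with in Lemma \ref{lem:curve}, which we prove in full. The only result of holomorphic dynamics that we quote is the classification of periodic Fatou components.

Lemma \ref{lem:curve} is not a new result. It is a form of Arnold's theorem \cite{Arn61}, which Risler \cite{Ris99} extended to holomorphic perturbations of Brjuno rotations. Risler's proof and the later one by Goncharuk and Yampolsky \cite{GY22} use renormalization. Our proof combines a Newton step of the kind used by Levi and Moser \cite{LM01} with the linearly convergent scheme of R\"ussmann \cite{Rus10}, in the weighted Fourier norms of P\"oschel \cite{Pos11}. Finding Herman rings by perturbation is also an old idea. The closest work is on the invariant rings of $\mu z^2(az+1)/(z+a)$ for small $a$, which are studied by surgery in \cite{BFGH05} and by means of Risler's theorem in \cite{GY22}. For a passage from cycles of Siegel disks to cycles of rings in non-archimedean dynamics, see \cite{NM18}. What we add is the reduction of Theorems \ref{thm:rat} and \ref{thm:mero} to this local statement, and the construction in \S\ref{sec:entire}. The other results of \cite{Yan22}, such as those on invariant circles and nested rings, are not treated here.

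\section{Invariant curves near a rotation}\label{sec:curve}

In this section we show that a family of maps close to a Brjuno rotation has a member which is conjugate to it. Fix a Brjuno number $\theta$, and put
\[
\alpha=2\pi\theta,\qquad \lambda=e^{\ii\alpha},\qquad S_r=\{\zeta\in\C:|\im\zeta|<r\}.
\]
Functions of $\zeta$ are called \textit{periodic} if they have period $2\pi$.

\begin{lem}\label{lem:curve}
Let $\nu$ be a non-constant holomorphic function on an open disk $D$ which has a zero. There is $\delta\in(0,1)$ with the following property. If $\psi_s(\zeta)$ is holomorphic in $(s,\zeta)\in D\times S_3$, periodic in $\zeta$ and bounded by $\delta$, then there are $s\in D$ and a periodic holomorphic function $k$ on $S_{1/2}$, with $|k|,|k'|\leq\frac14$, such that $K=\id+k$ satisfies
\begin{equation}\label{equ:conj}
K(\zeta)+\alpha+\nu(s)+\psi_s(K(\zeta))=K(\zeta+\alpha).
\end{equation}
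\end{lem}

For $h=\sum_l \hat h_le^{\ii l\zeta}$, write
\[
h_+(\zeta)=h(\zeta+\alpha),\qquad \langle h\rangle=\hat h_0,\qquad T_Nh=\sum_{|l|<N}\hat h_le^{\ii l\zeta},\qquad \|h\|_r=\sum_l|\hat h_l|e^{|l|r}.
\]
This norm is submultiplicative, bounds $|h|$ on $S_r$, and is the same for $h$ and $h_+$. If $r'=r-3/N>0$, a termwise comparison and $e^3>20$ give
\begin{equation}\label{equ:loss}
\|h'\|_{r'}\leq\tfrac N3\|h\|_r\quad\text{and}\quad \|h-T_Nh\|_{r'}\leq\tfrac1{20}\|h\|_r.
\end{equation}
Suppose that $N=q_j$. For $0<|l|<N$, the best approximation property of the convergents gives $\dist(l\theta,\Z)\geq \dist(q_{j-1}\theta,\Z)>1/(2N)$, hence $|\lambda^l-1|\geq 2/N$. So if $\langle h\rangle=0$, the trigonometric polynomial $w=\sum_{0<|l|<N}\hat h_le^{\ii l\zeta}/(\lambda^l-1)$ satisfies
\begin{equation}\label{equ:cohom}
w_+-w=T_Nh\quad\text{and}\quad\|w\|_r\leq\tfrac N2\|h\|_r.
\end{equation}

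\begin{proof}[Proof of Lemma \ref{lem:curve}]
For a periodic function $k$ and a number $\tau$, put
\[
\Delta(k,\tau)=k-k_++\psi_s\circ(\id+k)+\tau.
\]
Then \eqref{equ:conj} reads $\Delta(k,\nu(s))=0$. We first solve $\Delta(k,\tau)=0$ for every $s$, with $\tau$ as a second unknown, and then arrange that $\tau=\nu(s)$.

\medskip
(a) \textit{The constants.} Choose a circle in $D$ which surrounds a zero of $\nu$ and on which $|\nu|\geq\nu_0>0$. For large $n$, let $N_n$ be the largest $q_j$ with $q_j\leq 2^{n/4}$. The value $q_j$ is taken only when $n<4\log_2q_{j+1}$, so the Brjuno condition gives $\sum_n1/N_n<\infty$. Fix $n_0$ such that
\[
\sum_{n\geq n_0}\frac3{N_n}\leq\frac12,\qquad \sum_{n\geq n_0}2^{-n/2}\leq\frac1{24},\qquad \sum_{n\geq n_0}2^{1-n}<\nu_0.
\]
Put $r_{n_0}=1$ and $r_{n+1}=r_n-3/N_n$, so that $r_n\geq\frac12$. The $l$-th Fourier coefficient of $\psi_s$ is at most $\delta e^{-3|l|}$ in modulus. Hence we can choose $\delta$ so that $\|\psi_s\|_1\leq2^{-n_0}$ and $\|\psi_s''\|_2\leq1$.

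\medskip
(b) \textit{The iteration.} Starting from $k_{n_0}=0$ and $\tau_{n_0}=0$, we construct $k_n$ and $\tau_n$ with $\|\Delta(k_n,\tau_n)\|_{r_n}\leq2^{-n}$ and
\begin{equation}\label{equ:incr}
|\tau_{n+1}-\tau_n|\leq2^{1-n},\qquad \|k_{n+1}-k_n\|_{r_{n+1}},\ \|k_{n+1}'-k_n'\|_{r_{n+1}}\leq2^{-n/2}.
\end{equation}
Suppose that $k_n$ and $\tau_n$ are given. Drop the indices $n$ and $s$, and write $K=\id+k$, $\Delta=\Delta(k,\tau)$, $\eta=2^{-n}$ and $r'=r_{n+1}$. Then $N\geq6$ and $N^2\eta\leq2^{-n/2}\leq\frac1{24}$. By the previous steps $\|k\|_r,\|k'\|_r\leq\frac14$, so $\|K'\|_r\leq\frac54$ and $\|1/K'-1\|_r\leq\frac13$. Define
\[
\sigma=\frac{\langle\Delta/K'_+\rangle}{\langle1/K'_+\rangle}\qquad\text{and}\qquad h=\frac{\Delta-\sigma}{K'_+}.
\]
Then $\langle h\rangle=0$, $|\sigma|\leq2\eta$ and $\|h\|_r\leq4\eta$. Take $w$ as in \eqref{equ:cohom}, and set
\[
v=K'w,\qquad k_{n+1}=k+v,\qquad \tau_{n+1}=\tau-\sigma.
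\]
We have $\|w\|_r\leq2N\eta$ and $\|v\|_r\leq3N\eta\leq N^2\eta$, and \eqref{equ:loss} gives $\|v'\|_{r'}\leq N^2\eta$. This proves \eqref{equ:incr}.

Let $R=\psi\circ(K+v)-\psi\circ K-(\psi'\circ K)v$. Since $(1+\psi'\circ K)K'=\Delta'+K'_+$, the new error is
\begin{equation}\label{equ:error}
\begin{split}
\Delta(k+v,\tau-\sigma)&=\Delta-\sigma+(1+\psi'\circ K)K'w-K'_+w_++R\\
&=K'_+\,(h-T_Nh)+\Delta'w+R.
\end{split}
\end{equation}
From $R=\sum_l\hat\psi_l\,e^{\ii l\zeta}e^{\ii lk}(e^{\ii lv}-1-\ii lv)$ and $r+\|k\|_r+\|v\|_r\leq2$ we get $\|R\|_r\leq\frac12\|\psi''\|_2\|v\|_r^2\leq5N^2\eta^2$. By \eqref{equ:loss}, the norm $\|\cdot\|_{r'}$ of \eqref{equ:error} is therefore at most
\[
\tfrac54\cdot\tfrac1{20}\cdot4\eta+\tfrac N3\eta\cdot2N\eta+5N^2\eta^2\leq\tfrac14\eta+6N^2\eta^2\leq\tfrac12\eta.
\]
This completes the induction.

\medskip
(c) \textit{The limit.} By \eqref{equ:incr}, $k_n$ and $\tau_n$ converge, uniformly on $D\times S_{1/2}$, to a solution of $\Delta(k,\tau)=0$ with $|k|,|k'|\leq\frac14$ and $|\tau|<\nu_0$. The numbers $N_n$ do not depend on $s$, and each step uses only composition, differentiation, arithmetic operations and Fourier coefficients. So every $\tau_n$ is holomorphic in $s$, and so is $\tau$. By Rouch\'e's theorem, $\nu(s)=\tau(s)$ for some $s\in D$.
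\end{proof}

\section{Periodic Herman rings}\label{sec:rings}

In this section we show that a pole placed next to an indifferent periodic point creates a cycle of Herman rings, and we apply this to the two families.

\subsection{Perturbations of indifferent cycles}

We keep $\theta$, $\alpha$ and $\lambda$ as in \S\ref{sec:curve}.

\begin{defi}
Let $F_s$ be a holomorphic family of entire functions, with $s$ near $s_0\in\C$. Let $z_0$ be a point of exact period $p$ and multiplier $\lambda$ for $F_{s_0}$. Since $\lambda\neq1$, it continues holomorphically to a $p$-periodic point $z(s)$ of $F_s$, whose multiplier we denote by $\rho(s)$. We call $z_0$ \textit{non-persistent} if $\rho$ is not constant.
\end{defi}

\begin{prop}\label{prop:ring}
Let $z_0$ be non-persistent as above. Suppose that $G=G_{s,x,\varepsilon}$ are meromorphic functions on $\C$, defined for $(s,x,\varepsilon)$ near $(s_0,z_0,0)$, such that:
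\begin{itemize}
\item[(i)] $G_{s,x,0}=F_s$, and $G_{s,x,\varepsilon}(z)$ is holomorphic in all four variables near each point where $\varepsilon=0$ and $z\neq x$;
\item[(ii)] for $\varepsilon\neq0$ we have $G'(x)=0$ and $G(x)=V(s,x,\varepsilon)$, where $V$ is holomorphic near $(s_0,z_0,0)$ and $V(s,x,0)=F_s(x)$;
\item[(iii)] for $\varepsilon\neq0$, the point $\infty$ is a super-attracting fixed point or an essential singularity of $G$.
\end{itemize}
Then for every sufficiently small $\varepsilon\in\C\setminus\{0\}$ there is $(s,x)$, in a prescribed neighborhood of $(s_0,z_0)$, such that $G$ has a $p$-cycle of Herman rings with rotation number $\theta$, and $x$ is a super-attracting periodic point of period $p$.
\end{prop}

We use the classification of periodic Fatou components in the following form: a Fatou component which $G^{\circ p}$ maps into itself is a Siegel disk or a Herman ring, unless the iterates $G^{\circ np}$ converge on it to a constant. See \cite[Theorem 16.1]{Mil06} for rational maps and \cite[Theorem 6]{Ber93} for transcendental ones.

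\begin{proof}
Choose pairwise disjoint open disks $B_j$ centered at $F_{s_0}^{\circ j}(z_0)$, $0\leq j<p$.

\medskip
(a) \textit{The super-attracting cycle.} Since $F_{s_0}^{\circ j}(z_0)\neq z_0$ for $0<j<p$, the function
\[
G^{\circ(p-1)}\big(V(s,x,\varepsilon)\big)-x
\]
is holomorphic near $(s_0,z_0,0)$. For $\varepsilon=0$ it equals $F_s^{\circ p}(x)-x$, whose $x$-derivative at $(s_0,z_0)$ is $\lambda-1\neq0$. By the implicit function theorem it vanishes on a holomorphic graph $x=x(s,\varepsilon)$ with $x(s,0)=z(s)$. From now on $x=x(s,\varepsilon)$, where $\varepsilon$ is small and $s$ lies in the closure of a small disk $D$ centered at $s_0$. For $\varepsilon\neq0$ the critical point $x$ satisfies $G^{\circ p}(x)=x$ and $G^{\circ j}(x)\in B_j$ for $0\leq j<p$. So it is super-attracting of exact period $p$.

\medskip
(b) \textit{The invariant annulus.} Write $\rho(s)=e^{\ii(\alpha+\nu(s))}$ with $\nu(s_0)=0$, and let $\delta$ be given by Lemma \ref{lem:curve}. We have $F_s^{\circ p}(z(s)+w)=z(s)+\rho(s)w+O(w^2)$. Hence we can fix $t>0$ so small that the conditions
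\begin{equation}\label{equ:close}
G^{\circ j}(x+w)\in B_j\quad(0\leq j<p),\qquad \left|\frac{G^{\circ p}(x+w)-x}{\rho(s)w}-1\right|<\frac\delta2
\end{equation}
hold for $\varepsilon=0$, all $s\in\overline D$ and all $w$ with $te^{-3}\leq|w|\leq te^3$. For $\varepsilon=0$, none of the points $G^{\circ j}(x+w)$ with $0\leq j<p$ is equal to $x$. By (i) and compactness, for all small $\varepsilon$ the expressions in \eqref{equ:close} are holomorphic in $(s,w)$ and \eqref{equ:close} still holds.

Fix such an $\varepsilon\neq0$. For $w=te^{\ii\zeta}$, write the quotient in \eqref{equ:close} as $e^{\ii\psi_s(\zeta)}$, using the principal logarithm. Then $\psi_s$ is periodic, $|\psi_s|\leq\delta$ on $S_3$, and
\[
G^{\circ p}(x+te^{\ii\zeta})=x+te^{\ii(\zeta+\alpha+\nu(s)+\psi_s(\zeta))}.
\]
Let $s$ and $K$ be given by Lemma \ref{lem:curve}. The map $K$ is injective on $S_{1/2}$, because $|K'-1|\leq\frac14$, and it commutes with translation by $2\pi$. So $\varphi(e^{\ii\zeta})=x+te^{\ii K(\zeta)}$ maps a round annulus conformally onto an annulus $U$, and \eqref{equ:conj} becomes
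\[
G^{\circ p}(\varphi(\xi))=\varphi(\lambda\xi).
\]
The image $\gamma$ of the unit circle under $\varphi$ is a Jordan curve winding once around $x$.

\medskip
(c) \textit{The Herman ring.} By \eqref{equ:close}, all iterates of $G$ map $U$ into the bounded set $\bigcup_jB_j$. So $U$ lies in a Fatou component $A$, which $G^{\circ p}$ maps into itself. The orbits on $\gamma$ do not converge, hence $A$ is a Siegel disk or a Herman ring. A Siegel disk containing $\gamma$ would contain a component of $\EC\setminus\gamma$, and thus $x$ or $\infty$. This is impossible by (a) and (iii). So $A$ is a Herman ring.

Let $d$ be its period, a divisor of $p$. The curve $\gamma$ is the closure of an orbit of $G^{\circ p}$, so it corresponds to a circle in the linearizing coordinate of $A$. Therefore $G^{\circ d}(\gamma)=\gamma\subset B_0$, and \eqref{equ:close} forces $d=p$. The rotation number can be read on $\gamma$, where it is $\theta$.
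\end{proof}

\subsection{The rational case}

The starting point is the following standard fact about $P_c(z)=z^2+c$. We include an elementary proof.

\begin{lem}\label{lem:quad}
For each $p\geq1$ there is $c_0\in\C$ such that $P_{c_0}$ has a point $z_0$ of exact period $p$ and multiplier $\lambda$ which is non-persistent in the family $P_c$.
\end{lem}

\begin{proof}
The roots of the monic polynomial $P_c^{\circ p}(z)-z$ are simple for $c=0$, hence for all $c$ outside a finite set $Z$. On $\C\setminus Z$ they move holomorphically and keep their periods. The set $X(c)$ of roots of exact period $p$ is not empty, since $e^{2\pi\ii/(2^p-1)}\in X(0)$. The function
\[
\Pi(c)=\prod_{z\in X(c)}\big((P_c^{\circ p})'(z)-\lambda\big)
\]
is holomorphic on $\C\setminus Z$ and bounded near $Z$, so it is entire. If $M$ is the largest modulus on a cycle, then $M^2-|c|\leq M$, and each point of the cycle satisfies $|z|^2\geq|c|-M$. Thus all periodic points, and with them all multipliers, tend to $\infty$ as $c\to\infty$. So $\Pi$ is a non-constant polynomial. Let $c_0$ be a root.

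There are $c_n\to c_0$ and $z_n\in X(c_n)$ whose multipliers tend to $\lambda$, and we may assume that $z_n\to z_0$. Then $z_0$ is a simple root of $P_{c_0}^{\circ p}(z)-z$, as $\lambda\neq1$. If it had period $d<p$, the distinct roots $z_n$ and $P_{c_n}^{\circ d}(z_n)$ would both tend to it, which is impossible. Finally, if the multiplier were constant near $c_0$, then $\Pi$ would vanish on an open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Take $(c_0,z_0)$ from Lemma \ref{lem:quad}. Note that $z_0\neq0$ since $\lambda\neq0$, and $P_{c_0}(z_0)\neq z_0$ since $p\geq2$. For $(c,x,\varepsilon)$ near $(c_0,z_0,0)$, put
\[
G(z)=x^2+c+\frac{(z-x)^2(z+x)}{z-x+2\varepsilon x}.
\]
For $\varepsilon=0$ this is $P_c$. For $\varepsilon\neq0$ the point $x$ is critical with value $V=x^2+c$, and $G(z)\sim z^2$ at $\infty$. So Proposition \ref{prop:ring} applies with $s=c$ and $\varepsilon=a^{-2}$, for all $a$ with $|a|$ larger than some $a_0\geq3$. The affine map $L(w)=x-2xw/a$ sends $0$ to $x$, and
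\[
L^{-1}\circ G\circ L(w)=2x\,w^2\,\frac{w-a}{1-aw}+\frac{a\,(x-P_c(x))}{2x}.
\]
This is $f_{a,b}$ with $u=2x\neq0$ and $b=a(x-P_c(x))/(2x)\neq0$. If $p=2$, then $f_{a,b}(b)=0$, which gives the stated value of $u$.
\end{proof}

\begin{rmk}
The proof also locates the parameters. For $p=2$ we have $c_0=\lambda/4-1$ and $(2z_0+1)^2=1-\lambda$. So for large $|a|$ one can take $u$ close to either of the numbers $-1\pm\sqrt{1-e^{2\pi\ii\theta}}$.
\end{rmk}

\subsection{The transcendental case}

Let $E_\mu(z)=\mu z^2e^z$. The next statement takes the place of Lemma \ref{lem:quad}, and it is proved in \S\ref{sec:entire}.

\begin{prop}\label{prop:entire}
For each $p\geq1$ there are holomorphic functions $\mu(s)$ and $z(s)$ on $\{|s|<2\}$, without zeros, such that $z(s)$ has exact period $p$ and multiplier $s$ under $E_{\mu(s)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mero} assuming Proposition \ref{prop:entire}]
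Let $F_s=E_{\mu(s)}$, $s_0=\lambda$ and $z_0=z(\lambda)$. The point $z_0$ is non-persistent, and $z_0\neq0$. For $(s,x,\varepsilon)$ near $(s_0,z_0,0)$, put $\kappa=F_s'(x)/F_s(x)=1+2/x$ and
\[
G(z)=\frac{z-b}{z-a}\,F_s(z),\qquad\text{where}\quad a=x+\varepsilon,\quad b=x+\frac{\varepsilon}{1+\kappa\varepsilon}.
\]
Conditions (i) and (iii) of Proposition \ref{prop:ring} are clear. Condition (ii) holds because, for $\varepsilon\neq0$,
\[
G(x)=\frac{F_s(x)}{1+\kappa\varepsilon}\qquad\text{and}\qquad\frac{G'(x)}{G(x)}=\kappa-\frac{1+\kappa\varepsilon}{\varepsilon}+\frac1\varepsilon=0.
\]
Hence for every small $\varepsilon\neq0$, some $G$ has both required cycles. It is $g_{a,b}$ with $u=\mu(s)$. The points $a$, $b$ and $x$ are close to $z_0$, so they are nonzero. Since $0$ is fixed by $G$, it is not in the cycle of $x$.
\end{proof}

\section{Indifferent cycles in a transcendental family}\label{sec:entire}

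In this section we prove Proposition \ref{prop:entire}. Since $E_\mu'(z)=(2+z)E_\mu(z)/z$, a cycle $z_1,\dots,z_p$ of nonzero points has multiplier $\prod_j(2+z_j)$. We look for a cycle with $z_1$ close to $-2$ and the other points far up the imaginary direction.

\begin{proof}[Proof of Proposition \ref{prop:entire}]
For $p=1$ take $z=s-2$ and $\mu=1/(ze^z)$. Let $p\geq2$, and let $n$ be a large integer. For $y=(y_1,\dots,y_p)$ in the unit polydisk $\D^p$, put
\[
z_1=-2+y_1,\qquad z_j=n(2\pi\ii j+y_j)\quad(2\leq j\leq p),\qquad z_{p+1}=z_1.
\]
The points $z_1,\dots,z_p$ are distinct and lie in $\C\setminus[0,+\infty)$, where we fix a branch of $\log$. Consider the system
\begin{equation}\label{equ:system}
\begin{split}
y_1&=\frac{s}{(2+z_2)\cdots(2+z_p)},\\
y_j&=\frac1n\big(z_1+2\log z_1-\log z_2+\log z_{j+1}-2\log z_j\big)\qquad(2\leq j\leq p).
\end{split}
\end{equation}
Its right-hand side is holomorphic on $\{|s|<2\}\times\D^p$, and is $O((\log n)/n)$ uniformly there. By Cauchy's estimates, for large $n$ it is a contraction of the closed polydisk of radius $\frac12$ into itself, uniformly in $s$. The fixed point $y(s)$ is a uniform limit of iterates, so it is holomorphic in $s$.

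Put $\mu=z_2/(z_1^2e^{z_1})$, so that $E_\mu(z_1)=z_2$. Multiplying the second line of \eqref{equ:system} by $n$ and exponentiating gives $E_\mu(z_j)=z_{j+1}$ for $2\leq j\leq p$. Thus $z(s)=z_1$ has exact period $p$, and by the first line its multiplier is $s$.
\end{proof}

\end{document}
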